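\documentclass[reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\mg}{\mathbf{g}}
\newcommand{\cube}{\mathrm{B}^n}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\fmin}{f_{\min}}
\newcommand{\fmax}{f_{\max}}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\epsilon}{\varepsilon}

\title[Putinar's Positivstellensatz with few squares]{Putinar's Positivstellensatz on the hypercube with optimal degree and a bounded number of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
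Effective versions of Putinar's Positivstellensatz bound the degree of a sum-of-squares certificate for a positive polynomial $f$. On the hypercube $[-1,1]^n$, Baldi and Slot obtained degree $O(\fmax/\fmin)$, and the optimal exponent $1/4$ was announced recently. The number of squares that these results guarantee grows with $\fmax/\fmin$ and with $d=\deg f$. We show that $2^n+4n+1$ squares always suffice, and that they suffice at the optimal degree $O(d\,(\fmax/\fmin)^{1/4})$, where the constant depends only on $n$. Up to the linear term, this is the number of squares in Pfister's theorem, but no denominators are used. For approximate certificates of degree $r$ we determine the whole trade-off: the worst-case error is $\Theta((d/r)^2)$ with at most $n$ squares, and $\Theta((d/r)^4)$ with $n+1$ or more. We also deduce that in every finitely generated Archimedean quadratic module, strictly positive polynomials need only a bounded number of squares.
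\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\mg=(g_1,\dots,g_s)$ be polynomials in $\x=(x_1,\dots,x_n)$, let $\cS(\mg)\subseteq\R^n$ be the set where all of them are nonnegative, and put $g_0=1$. An identity
\begin{equation}\label{eq:rep}
 f=\sum_{j=1}^k g_{i_j}\,p_j^2,\qquad p_j\in\R[\x],\quad 0\le i_j\le s,
\end{equation}
proves that $f\ge0$ on $\cS(\mg)$. The polynomials with such a \emph{representation} form the quadratic module $\Q(\mg)$. It is called Archimedean if it contains $R^2-x_1^2-\dots-x_n^2$ for some $R>0$.

\begin{theorem}[Putinar \cite{Put}]
If $\Q(\mg)$ is Archimedean, then it contains every polynomial that is strictly positive on $\cS(\mg)$.
\end{theorem}

Two numbers measure the complexity of \eqref{eq:rep}: its \emph{degree} $\max_j\deg(g_{i_j}p_j^2)$ and its \emph{length} $k$. The degree is the level of the moment-SOS hierarchy \cite{Las} at which the certificate appears. The length bounds the sum of the ranks of its Gram matrices. Work on effective Positivstellens\"atze has concentrated on the degree. Here we control both numbers at once.

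\subsection{Our contributions}
We study the hypercube $\cube=[-1,1]^n$, described by $g_i=1-x_i^2$ for $1\le i\le n$. We write $\Q(\cube)_r$ for the polynomials with a representation of degree at most $r$, and $\Q(\cube)_{r,k}$ for those with a representation of degree at most $r$ and length at most $k$. The extreme values of $f$ on $\cube$ are $\fmin$ and $\fmax$.

\begin{theorem}[Upper bound on degree and length]\label{thm:main}
For every $n$ there is a constant $C_n$ with the following property. Every polynomial $f$ of degree $d$ with $\fmin>0$ has a representation
\[
 f=\sigma_0+\sum_{i=1}^n(1-x_i^2)\,\sigma_i
 \qquad\text{of degree at most}\qquad
 C_n\,d\,\Big(\frac{\fmax}{\fmin}\Big)^{1/4},
\]
in which $\sigma_0$ is a sum of $2^n+n+1$ squares and each of $\sigma_1,\dots,\sigma_n$ is a sum of three squares.
\end{theorem}

This strengthens the main theorem of Baldi and Slot \cite[Thm.~3]{BS}, as well as the bound with exponent $1/4$ announced in \cite[Thm.~2.10]{Ann}. The main new point is that the length depends on neither $d$ nor $\fmax/\fmin$. For $n\ge2$ we know of no earlier result of this kind, even with unrestricted degree.

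For $n=1$, the Markov--Luk\'acs theorem writes every nonnegative polynomial as $p_0^2+(1-x^2)p_1^2$. The core of our proof is that this form, with one square per constraint, survives in higher dimension up to an error of the smallest possible order. Define
\[
 E_k(d,r)=\sup_{\substack{\deg f\le d\\ 0\le f\le1\text{ on }\cube}}\ \inf_{q\in\Q(\cube)_{r,k}}\ \max_{\cube}|f-q|.
\]

\begin{theorem}[Degree versus length for approximate representations]\label{thm:approx}
Let $n\ge2$ and $r\ge d\ge4$. With constants depending only on $n$,
\[
 E_k(d,r)=\begin{cases}\Theta\big((d/r)^2\big)&\text{if }1\le k\le n,\\[2pt] \Theta\big((d/r)^4\big)&\text{if }k\ge n+1.\end{cases}
\]
The first rate is attained by a single square, and the second by polynomials of the form $p_0^2+\sum_{i=1}^n(1-x_i^2)p_i^2$.
\end{theorem}

Finally, the degree in Theorem~\ref{thm:main} is optimal in both $d$ and $\fmax/\fmin$, and exact representations need more squares than approximate ones. Below, $T_j$ is the Chebyshev polynomial of degree $j$.

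\begin{theorem}[Lower bounds on degree and length]\label{thm:lower}
Let $n\ge2$.
\begin{enumerate}
\item[(i)] If $j\ge1$, $\epsilon>0$ and $(1-T_j(x_1)^2)(1-T_j(x_2)^2)+\epsilon\in\Q(\cube)_r$, then $r=\Omega(j\,\epsilon^{-1/4})$.
\item[(ii)] The polynomial $(\pi-x_1)(\pi-x_2)+\sum_{i\ge3}(1-x_i^2)$ is positive on $\cube$, and all its representations have length at least $n+2$.
\end{enumerate}
\end{theorem}

For $j=1$, part (i) is \cite[Thm.~2.12]{Ann}. We do not close the gap between $n+2$ and $2^n+4n+1$ for the length of exact representations; see Section~\ref{sec:disc}.

\medskip\noindent\textbf{Outline.}
Section~\ref{sec:related} compares these theorems with earlier work and derives two consequences. Section~\ref{sec:prelim} collects the tools. The upper bounds are proved in Section~\ref{sec:upper} and the lower bounds in Section~\ref{sec:lower}. Section~\ref{sec:disc} describes what remains open.

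\section{Related works and applications}\label{sec:related}

\subsection{Degree bounds on the hypercube}
Write $\kappa=\fmax/\fmin$ and fix $n$ and $d$. Laurent and Slot \cite{LS} proved that degree $O(\kappa^{1/2})$ suffices if products of the constraints are allowed. For the quadratic module, Baldi and Slot \cite{BS} proved the upper bound $O(\kappa)$ and the lower bound $\Omega(\kappa^{1/8})$. Gribling, de Klerk and Vera \cite{GKV} lowered the upper bound to $\kappa^{1/2+o(1)}$. They approximate $f$ by a sum of squares and absorb the error into a constant. We follow the same two-step plan, with a different construction for each step.

The order $\Theta(\kappa^{1/4})$ is due to Taveira Blomenhofer et al.\ \cite{Ann}. Their announcement is supported by Lean certificates, its constants depend on $n$ and $d$, and its theorems on the hypercube do not address the length. Our proofs do not use it.

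\subsection{The number of squares}
Rank reduction for semidefinite programs \cite{Bar,Pat} shortens any representation of degree $r$ to length $O(r^{n/2})$. This gives the first three lengths in Table~\ref{tab}.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
\textbf{source}&\textbf{degree}&\textbf{length}\\\hline
Baldi, Slot \cite{BS}&$O(\kappa)$&$O(\kappa^{n/2})$\\
Gribling, de Klerk, Vera \cite{GKV}&$\kappa^{1/2+o(1)}$&$\kappa^{n/4+o(1)}$\\
Taveira Blomenhofer et al.\ \cite{Ann}&$O(\kappa^{1/4})$&$O(\kappa^{n/8})$\\
Theorem~\ref{thm:main}&$O(\kappa^{1/4})$&$2^n+4n+1$
\end{tabular}
\caption{Representations in $\Q(\cube)$, for fixed $n$ and $d$.}\label{tab}
\end{table}

Bounds that depend only on $n$ are classical when denominators are allowed. By Pfister's theorem \cite{Pfi}, a polynomial that is nonnegative on $\R^n$ is a sum of $2^n$ squares of rational functions. Without denominators, Choi, Dai, Lam and Reznick \cite{CDLR} showed that sums of squares of ternary forms can require arbitrarily many squares. Taking lowest-order terms at the origin shows that these forms have no shorter representations in $\Q(\cube)$. So for $n\ge3$ the length is unbounded on $\Q(\cube)$, and strict positivity is essential in Theorem~\ref{thm:main}.

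Over $\mathbb C$, Fr\"oberg, Ottaviani and Shapiro \cite{FOS} proved that a generic form of even degree in $n+1$ variables is a sum of $2^n$ squares, by finding a point where the sum-of-squares map is a submersion. The last step of our proof is a real version of this idea, with estimates that are uniform in the degree.

\subsection{Smooth square roots}
Fefferman and Phong \cite{FP} showed that a nonnegative function with bounded fourth derivatives is a sum of squares of functions with bounded second derivatives; see also \cite{Guan,Bony}. Their proof is an induction on the dimension, and the number of squares is multiplied at every step. We give a proof without induction that uses $n+1$ squares and respects symmetries (Theorem~\ref{thm:root}). The symmetries are what produce the factors $1-x_i^2$ and no products of them.

As a result, our degree bound depends on a fourth derivative of $f$ and only additively on $d$.

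\begin{theorem}[Theorem~\ref{thm:main} in terms of smoothness]\label{thm:main2}
Let $F(\theta)=f(\cos\theta_1,\dots,\cos\theta_n)$. Theorem~\ref{thm:main} holds with the degree bound
\[
 C_n\Big(d+\big(\|D^4F\|_\infty/\fmin\big)^{1/4}\Big).
\]
\end{theorem}

\subsection{General quadratic modules}
The bound on the length passes from the hypercube to the full setting of Putinar's theorem.

\begin{corollary}\label{cor:arch}
Let $\mg=(g_1,\dots,g_s)$ be arbitrary, and suppose that $R^2-\sum_i x_i^2$ has a representation of length $\ell$ in $\Q(\mg)$, where $R>0$. Then every polynomial that is strictly positive on $\cS(\mg)$ has a representation of length at most $2^n+s+n+1+3n(\ell+n-1)$.
\end{corollary}

\begin{proof}
Rescale so that $R=1$, and let $f>0$ on $\cS(\mg)$. The function $\sum_j\max(-g_j,0)^3$ is positive on the compact set $\cube\cap\{f\le0\}$. Hence $f-\sum_jg_jq_j^2>0$ on $\cube$ if $q_j=\lambda\max(-g_j,0)$ and $\lambda$ is large. This remains true when the $q_j$ are replaced by close polynomial approximations. Apply Theorem~\ref{thm:main} to the resulting polynomial, and note that each $1-x_i^2$ has a representation of length $\ell+n-1$ in $\Q(\mg)$.
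\end{proof}

The preordering of a compact semialgebraic set is an Archimedean quadratic module \cite{Sch}. So the number of squares in Schm\"udgen's Positivstellensatz can also be bounded in terms of $\mg$ alone.

\subsection{Applications to polynomial optimization}
The moment-SOS hierarchy bounds the minimum of $p$ on $\cube$ by the largest $\lambda$ with $p-\lambda\in\Q(\cube)_r$. Let $p^{\rm low}_{(r)}$ be the weaker bound in which the Gram matrix of $\sigma_0$ must have rank at most $2^n+n+1$, and the others rank at most $3$. Applying Theorem~\ref{thm:main} to $p-p_{\min}+\epsilon$ gives the following.

\begin{corollary}
There is a constant $C_n'$ such that, for all $p$ of degree $d\ge1$ and all $r\ge C_n'd$,
\[
 0\le p_{\min}-p^{\rm low}_{(r)}\le C_n'\,(d/r)^4\,(p_{\max}-p_{\min}).
\]
\end{corollary}

Thus a Burer--Monteiro factorization \cite{BM} whose rank does not grow with $r$ keeps the optimal convergence rate. It has $O(r^n)$ unknowns, against $O(r^{2n})$ for the semidefinite program and $O(r^{3n/2})$ after general rank reduction. The factorized problem is not convex, and we make no claim about finding its optimum.

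\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
From now on:
\begin{itemize}
\item $g_0=1$ and $g_i=1-x_i^2$ for $1\le i\le n$;
\item $C$, $c$ and the constants in $O(\cdot)$ are positive, may change from line to line, and depend only on $n$ unless stated otherwise;
\item $|u|$ is the Euclidean norm, $\jb u=(1+|u|^2)^{1/2}$, and $B(a,t)$ is the closed ball with centre $a$ and radius $t$;
\item $|D^jF(u)|$ is the maximum of $|\partial_v^jF(u)|$ over unit vectors $v$;
\item $\|\cdot\|_\infty$ is the supremum over $\cube$ for polynomials in $\x$, and over $\R^n$ otherwise.
\end{itemize}

\subsection{Trigonometric polynomials}
A trigonometric polynomial has degree at most $r$ if it is a combination of the functions $e^{i\nu\cdot\theta}$ with $\nu\in\Z^n$ and $\|\nu\|_1\le r$. If $\deg f\le d$, then $F(\theta)=f(\cos\theta)$ has degree at most $d$, and Bernstein's inequality gives
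\begin{equation}\label{eq:bern}
 \|D^jF\|_\infty\le d^j\|f\|_\infty .
\end{equation}

A function on $\R^n$ has \emph{type $0$} if it is even in every variable. It has \emph{type $i$}, for $1\le i\le n$, if it is odd in the $i$-th variable and even in the others. The real trigonometric polynomials of degree at most $r/2$ and type $i$ are exactly the functions $p(\cos\theta)$ (for $i=0$) or $\sin\theta_i\cdot p(\cos\theta)$ (for $i\ge1$) with $\deg(g_ip^2)\le r$. Therefore
\begin{equation}\label{eq:dict}
 q\in\Q(\cube)_{r,k}\iff q(\cos\theta)=|G(\theta)|^2,
\end{equation}
where $G$ has $k$ components, each a real trigonometric polynomial of degree at most $r/2$ and of one of the types $0,\dots,n$.

For the lower bounds we need a local form of \eqref{eq:bern}.

\begin{lemma}\label{lem:bern}
Let $H(u)=G(u/r)$, where the components of $G\colon\R^n\to\R^k$ are trigonometric polynomials of degree at most $r$. If $|H(u)|\le3\jb u^2$ for all $u$, then $|D^jH|\le C$ on $B(0,1)$ for $j\le3$. The constant is independent of $k$ and $r$.
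\end{lemma}

\begin{proof}
The map $H$ is a combination of functions $e^{i\xi\cdot u}$ with $|\xi|\le1$. So $H=H*\Phi$ for one fixed Schwartz function $\Phi$, and $\partial_v^jH=H*\partial_v^j\Phi$.
\end{proof}

\subsection{Three algebraic facts}
The first is the variance identity. If real weights $\omega_a$ sum to $1$ and $V=\sum_a\omega_aV_a$, then for every vector $W$,
\begin{equation}\label{eq:var}
 |V|^2=\sum_a\omega_a|V_a|^2-\sum_a\omega_a|V_a-W|^2+|V-W|^2 .
\end{equation}

The second improves an approximate square root. It is important that no bound on the affine map $\ell$ is assumed.

\begin{lemma}[Completing the square]\label{lem:square}
Let $F\colon\R^n\to\R$ be smooth with $\|D^4F\|_\infty\le1$, let $y\in\R^n$, and let $\ell\colon\R^n\to\R^k$ be affine. Suppose that
\begin{equation}\label{eq:hyp}
 \big|F(y+h)-|\ell(h)|^2\big|\le M\big(|\ell(h)|\jb h^3+\jb h^4\big)\qquad(h\in\R^n).
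\end{equation}
Then $F(y+h)=|\ell(h)+b(h)|^2+R(h)$, where $b\colon\R^n\to\R^k$ is a polynomial map of degree at most $3$ with coefficients $O(1)$, and $|D^jR(h)|=O(\jb h^6)$ for $j\le2$. The constants depend only on $n$ and $M$.
\end{lemma}

\begin{proof}
Let $P(h)$ be the cubic Taylor polynomial of $F(y+h)$ minus $|\ell(h)|^2$. Homogenize $P$ to a quartic form $\tilde P$ and $\ell$ to a linear map $\tilde\ell$ on $\R^{n+1}$. By \eqref{eq:hyp} and Taylor's theorem,
\[
 |\tilde P(w)|\le(M+1)\big(|\tilde\ell(w)|\,|w|^3+|w|^4\big).
\]
By the singular value decomposition, there are orthonormal coordinates $w_0,\dots,w_n$ in which $\tilde\ell(w)=\sum_{s_i>0}s_iw_ie_i$, with $s_0\ge\dots\ge s_n\ge0$ and orthonormal vectors $e_i\in\R^k$.

On the subspace $w_0=\dots=w_{i-1}=0$ we have $|\tilde P(w)|\le(M+1)(1+s_i)|w|^4$. So every monomial of $\tilde P$ whose first variable is $w_i$ has a coefficient $O(1+s_i)$. Hence $\tilde P=\sum_i(1+s_i)w_iq_i$ for cubic forms $q_i$ with coefficients $O(1)$.

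Let $b$ be the dehomogenization of $\frac12\sum_{s_i>0}q_ie_i$. Then $P-2\ell\cdot b$ is the dehomogenization of $\sum_iw_iq_i$, and has coefficients $O(1)$. Finally, $R$ is the sum of $P-2\ell\cdot b-|b|^2$ and the Taylor remainder of $F$.
\end{proof}

The third says that a positive semidefinite matrix $S$ is determined by the seminorm $|Sh|$ in a stable way. It is a relative of the Araki--Yamagami inequality \cite{AY}.

\begin{lemma}\label{lem:align}
Let $S,S'$ be symmetric positive semidefinite $n\times n$ matrices with $\big||Sh|-|S'h|\big|\le\mu|h|$ for all $h$. Then $\|S-S'\|\le2n(n+1)\mu$ in operator norm.
\end{lemma}

\begin{proof}
Put $\Delta=S-S'$ and $\Sigma=S+S'$. We may assume that $\Sigma$ is diagonal. Let $\Delta_{ij}$ be an entry of largest absolute value, and put $s=\Sigma_{ii}+\Sigma_{jj}$. Positive semidefiniteness gives $|\Delta_{ij}|\le s/2$, so $\|\Delta\|\le n|\Delta_{ij}|\le ns$. In particular we may assume $s>0$.

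For $h$ supported on the coordinates $i$ and $j$, we have $|Sh|+|S'h|\le|\Sigma h|+|\Delta h|\le(n+1)s|h|$, and thus
\[
 \big|h^\top(S^2-S'^2)h\big|\le(n+1)\,s\,\mu\,|h|^2 .
\]
The $(i,j)$ entry of $S^2-S'^2=\frac12(\Sigma\Delta+\Delta\Sigma)$ is $s\Delta_{ij}/2$. Therefore $|\Delta_{ij}|\le2(n+1)\mu$.
\end{proof}

\section{Proof of the upper bounds}\label{sec:upper}

\subsection{Overview of the proof}
We pass to the periodic function $F(\theta)=f(\cos\theta)$ and proceed in three steps.

\medskip\noindent\textbf{a. A smooth square root.}
We write $F=|G|^2$, where $G=(G_0,\dots,G_n)$ has bounded second derivatives and $G_i$ has type $i$. Near an almost-zero $y$ of $F$, the vector $(G_1,\dots,G_n)$ is close to $S(\theta-y)$, where $S$ is a positive semidefinite square root of half the Hessian. By Lemma~\ref{lem:align}, these local models fit together. What is left of $F$ is positive and varies slowly, and $G_0$ is its square root.

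\medskip\noindent\textbf{b. A polynomial square root.}
Approximating $G$ directly in degree $r$ could change $|G|^2$ by $r^{-2}$. We average local polynomial square roots instead. The error is then a variance, and has order $r^{-4}$. Averaging does not increase the number of components.

\medskip\noindent\textbf{c. Absorbing the error.}
We show that every polynomial that is uniformly close to a positive constant has a short representation. We do so by perturbing one fixed identity, composed with Chebyshev polynomials.

\subsection{A smooth square root}

\begin{theorem}\label{thm:root}
Let $r\ge1$ be an integer. Let $F\colon\R^n\to(0,\infty)$ be smooth, $r\Z^n$-periodic and of type $0$, with $\|D^4F\|_\infty\le1$. Then there is a smooth $r\Z^n$-periodic map $G=(G_0,\dots,G_n)$ such that $|G|^2=F$, each $G_i$ has type $i$, and $\|D^2G\|_\infty\le C$.
\end{theorem}

The construction takes place at the local scale
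\[
 \rho(u)=\min_{y\in\R^n}\big(F(y)^{1/4}+|u-y|\big).
\]
The function $\rho$ is $1$-Lipschitz and bounded away from zero. It has the symmetries of $F$, and $F\ge\rho^4$.

\begin{lemma}[Local square roots]\label{lem:local}
There is $\eta\in(0,\frac14]$, depending only on $n$, such that the following holds. For each $a\in\R^n$ there are a point $y_a\in B(a,\rho(a))$, a symmetric matrix $S_a\succeq0$ and a polynomial map $V_a\colon\R^n\to\R^n$ such that, for $j\le2$,
\begin{align}
 \big|D^j\big(V_a(u)-S_a(u-y_a)\big)\big|&\le C\rho(a)^{2-j}&&\text{on }B(a,10\rho(a)),\label{eq:l1}\\
 \big|D^j\big(F-|V_a|^2\big)\big|&\le C\rho(a)^{4-j}&&\text{on }B(a,10\rho(a)),\label{eq:l2}\\
 F-|V_a|^2&\ge\tfrac12\rho(a)^4&&\text{on }B(a,\eta\rho(a)).\label{eq:l3}
\end{align}
\end{lemma}

\begin{proof}
The symmetries of $F$ play no role here. Replacing $F(u)$ by $\lambda^{-4}F(\lambda u)$, we may assume that $\rho(a)=1$. Then there is a point $y=y_a$ with $|y-a|\le1$ and $F(y)\le1$.

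\emph{A first square root.}
Let $F_1,F_2,F_3$ be the homogeneous Taylor terms of $F$ at $y$. For a unit vector $h$ and $t>0$, the inequalities $F(y\pm th)\ge0$ give
\begin{equation}\label{eq:odd}
 |tF_1(h)+t^3F_3(h)|\le1+t^2F_2(h)+t^4 .
\end{equation}
Taking $t=1$ shows that $F_2(h)\ge-2$. Let $S=S_a$ be the square root of the positive part of the matrix of $F_2$. Then $0\le|Sh|^2-F_2(h)\le2$.

Put $s=1+|Sh|$. Combining \eqref{eq:odd} at $t$ and at $2t$ gives
\[
 t|F_1(h)|+t^3|F_3(h)|\le C(1+t^2s^2+t^4).
\]
The choices $t=1/s$ and $t=s$ show that $|F_1(h)|\le Cs$ and $|F_3(h)|\le Cs$. By homogeneity, \eqref{eq:hyp} holds with $\ell(h)=Sh$ and $M=C$. Lemma~\ref{lem:square} now gives a map $W(u)=S(u-y)+b(u-y)$ that satisfies \eqref{eq:l1} and \eqref{eq:l2}.

\emph{Making the remainder positive.}
Put $R=F-|W|^2$, and let $M_0=O(1)$ bound $|R|$ and $|DR|$ on $B(a,1)$. Let $A$ be the first-order Taylor polynomial of $W$ at $a$. Then $W-A$ is a polynomial in $u-a$ with coefficients $O(1)$, and it vanishes at $a$.

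Let $z$ minimize $|A|$ on $B(a,2\eta)$, and put $v=A(z)$. The image of this ball under $A$ is convex, so the affine function $\varphi=A\cdot v$ satisfies
\[
 \varphi\ge|v|^2\ge0\quad\text{on }B(a,2\eta).
\]
It follows that $|D\varphi|\le\varphi(a)/(2\eta)$, and that $\varphi\ge\varphi(a)/2$ on $B(a,\eta)$.

Let $t\in(0,1]$ be maximal with $t\varphi(a)\le2M_0+2$, and set $V_a=W-tv$. Then $|tv|^2\le2M_0+2$, and
\[
 F-|V_a|^2=R+2t\varphi-|tv|^2+2(W-A)\cdot tv .
\]
So \eqref{eq:l1} and \eqref{eq:l2} hold for $V_a$ once $\eta$ is fixed. On $B(a,\eta)$ we have $|tv|^2\le t\varphi$, and therefore
\[
 F-|V_a|^2\ge R+t\varphi-O(\eta).
\]
Here and in the next lines, the constants do not depend on $\eta$. If $t<1$, then $t\varphi\ge t\varphi(a)/2=M_0+1$, so $R+t\varphi\ge1$. If $t=1$, then $|v|=O(1)$ and $|v|^2=|W(z)|^2+O(\eta)$, so
\[
 R+t\varphi\ge R(z)+|W(z)|^2-O(\eta)=F(z)-O(\eta)\ge(1-2\eta)^4-O(\eta).
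\]
In both cases \eqref{eq:l3} holds for sufficiently small $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:root}]
Let $\Gamma$ be the group generated by the sign changes of the coordinates and the translations in $r\Z^n$. Write $\dot\gamma$ for the linear part of $\gamma\in\Gamma$. For even $N$, the group $\Gamma$ acts freely on the grid $\frac1N(\Z+\frac12)^n$. We take $N$ so large that $N\eta\min\rho\ge8\sqrt n$.

Apply Lemma~\ref{lem:local} to one grid point in each orbit, and define the data at the other grid points by
\[
 y_{\gamma a}=\gamma y_a,\qquad S_{\gamma a}=\dot\gamma S_a\dot\gamma,\qquad V_{\gamma a}(\gamma u)=\dot\gamma V_a(u).
\]
Then \eqref{eq:l1}--\eqref{eq:l3} hold at every grid point $a$. Fix a smooth radial function $\chi\colon\R^n\to[0,1]$, supported in $B(0,1)$ and equal to $1$ on $B(0,\frac12)$. Define
\[
 \psi_a(u)=\chi\Big(\frac{u-a}{\eta\rho(a)}\Big),\qquad \omega_a=\frac{\psi_a}{\sum_{a'}\psi_{a'}},\qquad V=\sum_a\omega_aV_a .
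\]

Fix a point $u_0$ and put $\rho_0=\rho(u_0)$. Call $a$ \emph{active} if $u_0$ lies in the support of $\psi_a$. In that case $\frac45\rho_0\le\rho(a)\le\frac43\rho_0$. There are at most $C(N\rho_0)^n$ active points. On the other hand, $\psi_a(u_0)=1$ for all grid points in $B(u_0,\eta\rho_0/4)$, and there are at least $c(N\rho_0)^n$ of those. So the $\omega_a$ are well defined, and
\begin{equation}\label{eq:weights}
 \sum_a|D^j\omega_a(u_0)|\le C\rho_0^{-j}\qquad(j\le2).
\end{equation}

Next we compare two active points $a,a'$. Both $y_a$ and $y_{a'}$ lie in $B(u_0,2\rho_0)$. On $B(u_0,3\rho_0)$, by \eqref{eq:l1} and \eqref{eq:l2}, both $|S_a(u-y_a)|$ and $|S_{a'}(u-y_{a'})|$ are within $C\rho_0^2$ of $\sqrt{F(u)}$. Taking $u=y_{a'}$ gives $|S_a(y_{a'}-y_a)|\le C\rho_0^2$. Taking $u=y_{a'}+h$ with $|h|=\rho_0$ then gives $\big||S_ah|-|S_{a'}h|\big|\le C\rho_0|h|$. By Lemma~\ref{lem:align}, $\|S_a-S_{a'}\|\le C\rho_0$. Since
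\[
 S_a(u-y_a)-S_{a'}(u-y_{a'})=S_a(y_{a'}-y_a)+(S_a-S_{a'})(u-y_{a'}),
\]
we get from \eqref{eq:l1} that $|D^j(V_a-V_{a'})(u_0)|\le C\rho_0^{2-j}$. Now $V-V_a=\sum_{a'}\omega_{a'}(V_{a'}-V_a)$, so \eqref{eq:weights} yields
\begin{equation}\label{eq:close}
 |D^j(V-V_a)(u_0)|\le C\rho_0^{2-j}\qquad(j\le2,\ a\text{ active}).
\end{equation}
Together with \eqref{eq:l1}, this shows that $|D^2V(u_0)|\le C$.

Finally, by \eqref{eq:var} with $W=V$,
\[
 R:=F-|V|^2=\sum_a\omega_a\big(F-|V_a|^2\big)+\sum_a\omega_a|V_a-V|^2 .
\]
By \eqref{eq:l3}, $R(u_0)\ge c\rho_0^4$. By \eqref{eq:l2}, \eqref{eq:weights} and \eqref{eq:close}, $|D^jR(u_0)|\le C\rho_0^{4-j}$ for $j\le2$. Hence $\sqrt R$ is smooth, and
\[
 |D^2\sqrt R|\le R^{-1/2}|D^2R|+R^{-3/2}|DR|^2\le C .
\]
Put $G=(\sqrt R,V)$. The construction gives $V(\gamma u)=\dot\gamma V(u)$ for all $\gamma\in\Gamma$. This says that $G$ is periodic and that $G_i$ has type $i$.
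\end{proof}

\subsection{A polynomial square root}

\begin{lemma}[Averaging]\label{lem:avg}
Let $r\ge1$ be an integer, and let $G\colon\R^n\to\R^k$ be $r\Z^n$-periodic, with each component of one of the types $0,\dots,n$. Suppose that for each $a\in\Z^n$ there is a polynomial map $P_a$ such that, for all $u$,
\begin{equation}\label{eq:field}
 |P_a(u)-G(u)|\le C\jb{u-a}^3,\qquad \big||P_a(u)|^2-|G(u)|^2\big|\le C\jb{u-a}^6 .
\end{equation}
Then there is a map $P$ with $|P|^2=|G|^2+O(1)$, whose components have the same types as those of $G$ and are trigonometric polynomials of degree at most $r/2$ in $\theta=2\pi u/r$.
\end{lemma}

\begin{proof}
We may choose the $P_a$ so that $P_{a+r\nu}(u+r\nu)=P_a(u)$ for $\nu\in\Z^n$. Fix a real Schwartz function $K$ whose Fourier transform $\hat K(\xi)=\int K(u)e^{-2\pi i\xi\cdot u}\,du$ is supported in $\{\|\xi\|_1\le\frac12\}$ and satisfies $\hat K(0)=1$. By Poisson summation, $\sum_{a\in\Z^n}K(u-a)=1$.

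Multiplication by a polynomial does not enlarge the support of the Fourier transform. So $\sum_aK(u-a)P_a(u)$ is a finite sum of $r\Z^n$-periodizations of Schwartz functions with spectrum in $\{\|\xi\|_1\le\frac12\}$. It is therefore a trigonometric polynomial of degree at most $r/2$ in $\theta$.

Let each sign change $\gamma\in\{\pm1\}^n$ act on $\R^k$ by the signs prescribed by the types, so that $G(\gamma u)=\gamma G(u)$. Put
\[
 P(u)=\sum_{\gamma}\sum_{a\in\Z^n}2^{-n}K(\gamma u-a)\;\gamma P_a(\gamma u).
\]
This map has the required degree and types. Apply \eqref{eq:var} to this average, with $W=G(u)$. We have $\sum_a|K(\gamma u-a)|\jb{\gamma u-a}^6=O(1)$. So by \eqref{eq:field}, the first term on the right of \eqref{eq:var} is $|G(u)|^2+O(1)$, and the other two are $O(1)$.
\end{proof}

\begin{proposition}\label{prop:approx}
Let $f$ be a polynomial with $f\ge0$ on $\cube$, let $F(\theta)=f(\cos\theta)$, and let $r\ge1$ be an integer. There are polynomials $p,p_0,\dots,p_n$ with $\deg p^2\le r$ and $\deg(g_ip_i^2)\le r$ such that
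\[
 \|f-p^2\|_\infty\le C\,\frac{\|D^2F\|_\infty}{r^2},\qquad
 \Big\|f-\sum_{i=0}^ng_ip_i^2\Big\|_\infty\le C\,\frac{\|D^4F\|_\infty}{r^4}.
\]
\end{proposition}

\begin{proof}
We may assume that $f$ is not constant. For $j\in\{2,4\}$, put $\delta=(2\pi/r)^j\|D^jF\|_\infty$ and
\[
 \tilde F(u)=1+\delta^{-1}F(2\pi u/r).
\]
Then $\tilde F$ is positive, $r\Z^n$-periodic and of type $0$, with $\|D^j\tilde F\|_\infty\le1$. In each case we find a map $G$ with $|G|^2=\tilde F$ that satisfies \eqref{eq:field}. Lemma~\ref{lem:avg} then gives $\delta|P|^2=F+O(\delta)$, and we conclude by \eqref{eq:dict}.

For $j=2$, take $G=\sqrt{\tilde F}$. Positivity and Taylor's theorem give Glaeser's inequality $|D\tilde F|^2\le2\tilde F$, so $|DG|\le1$. Let $P_a$ be the first-order Taylor polynomial of $G$ at $a$. Then $|P_a-G|\le2|u-a|$. Also, $P_a^2$ and $\tilde F$ agree to first order at $a$, so $|P_a^2-\tilde F|\le2|u-a|^2$.

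For $j=4$, take $G$ from Theorem~\ref{thm:root}, and put $\ell(h)=G(a)+DG(a)h$. Then $|G(a+h)-\ell(h)|\le C|h|^2$, so
\[
 \big|\tilde F(a+h)-|\ell(h)|^2\big|\le C\big(|\ell(h)|\,|h|^2+|h|^4\big).
\]
Lemma~\ref{lem:square} applies, and $P_a(a+h)=\ell(h)+b(h)$ satisfies \eqref{eq:field}.
\end{proof}

Together with \eqref{eq:bern}, this proves the upper bounds in Theorem~\ref{thm:approx}.

\subsection{Absorbing the error}
Let $\V_m$ be the space of real polynomials in $n$ variables that have degree at most $m$ in each variable. Put $L=n3^n$ and $N=2^n+n$.

\begin{proposition}\label{prop:exact}
There is $c_0>0$, depending only on $n$, with the following property. If $m\ge1$, $e\in\V_m$ and $\|e\|_\infty\le c_0$, then $2^n+e=\sum_{i=0}^ng_i\sigma_i$ in degree at most $2nLm$, where $\sigma_0$ is a sum of $N$ squares and $\sigma_1,\dots,\sigma_n$ are sums of two squares.
\end{proposition}

The difficulty is to make $c_0$ independent of $m$. Division with remainder by $T_m$ is not uniformly bounded in the supremum norm, so we use a redundant expansion instead.

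\begin{lemma}\label{lem:lift}
Put $z_i=T_m(x_i)$. There are linear maps $h\mapsto h_\xi$ from $\V_{2Lm}$ to $\V_{2m}$ such that
\[
 h=\sum_{\xi\in\{0,\dots,2L-2\}^n}z^\xi h_\xi,\qquad\|h_\xi\|_\infty\le C\|h\|_\infty .
\]
\end{lemma}

\begin{proof}
It suffices to treat one variable, and to apply the result to each variable in turn. Fix a smooth real function $\phi$ with compact support in $(0,3)$ and $\phi=1$ on $[1,2]$. If $h=\sum_kc_kT_k$ has degree at most $jm$, where $j\ge3$, put
\[
 h'=2\sum_{l=0}^{2m}\phi(l/m)\,c_{(j-2)m+l}\,T_l .
\]
Since $2T_kT_l=T_{k+l}+T_{|k-l|}$, the polynomial $h-T_{(j-2)m}h'$ has degree at most $(j-1)m$.

The function $h'(\cos\theta)$ is four times the real part of the image of $e^{-i(j-2)m\theta}h(\cos\theta)$ under the Fourier multiplier $\phi(\cdot/m)$. This multiplier has norm at most $\|\hat\phi\|_{L^1}$ on bounded functions. So $\|h'\|_\infty\le C\|h\|_\infty$.

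Apply this step for $j=2L,2L-1,\dots,3$. Since $T_{\xi m}=T_\xi\circ T_m$, it writes $h$ as a combination of $T_0(z),\dots,T_{2L-2}(z)$ with bounded coefficients of degree at most $2m$. Expand each $T_\xi(z)$ in monomials.
\end{proof}

The redundancy costs two degrees in $z$. The next lemma pays for it with only $n$ squares beyond $2^n$.

\begin{lemma}\label{lem:gen}
There are polynomials $U_1,\dots,U_N\in\V_L$ in the variables $z_1,\dots,z_n$ such that
\[
 \sum_{j=1}^NU_j^2=\prod_{i=1}^n(1+z_i^{2L})\qquad\text{and}\qquad\sum_{j=1}^NU_j\,\V_{L-2}=\V_{2L-2}.
\]
\end{lemma}

\begin{proof}
We first arrange the second property. Call $\xi\in\{0,\dots,2L-2\}^n$ \emph{exceptional} if some coordinate equals $L-1$. The $2^n$ monomials $z^\alpha$ with $\alpha\in\{0,L\}^n$, multiplied by $\V_{L-2}$, give all $z^\xi$ with $\xi$ not exceptional.

Let $\tau$ range over the words in $\{0,1,*\}^n$ that contain a $*$, and let $1\le k\le n$. Give the pairs $(\tau,k)$ distinct labels $\lambda(\tau,k)\in\{1,\dots,L-1\}$. Let $\alpha(\tau,k)$ be the exponent obtained from $\tau$ by replacing $0,1,*$ with $0,L,\lambda(\tau,k)$ respectively. Put
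\[
 W_k=\sum_\tau z^{\alpha(\tau,k)}\in\V_L .
\]

Now let $\xi$ be exceptional. Set $\tau_i=0,*,1$ according to whether $\xi_i$ is smaller than, equal to, or larger than $L-1$. For the at most $n-1$ indices with $\tau_i\ne*$, put $\beta_i=\xi_i-L\tau_i$. Choose $k$ so that none of the corresponding numbers $L-1-\beta_i$ is a label of the form $\lambda(\cdot,k)$. For the remaining indices, put $\beta_i=L-1-\lambda(\tau,k)$. Then $z^\beta\in\V_{L-2}$ and $\beta+\alpha(\tau,k)=\xi$.

For $\tau'\ne\tau$, the exponent $\beta+\alpha(\tau',k)$ is not exceptional. Indeed, since $0\le\beta_i\le L-2$, its $i$-th coordinate can equal $L-1$ only if $L-1-\beta_i=\lambda(\tau',k)$. This is excluded by the choice of $k$ when $\tau_i\ne*$, and by the distinctness of the labels when $\tau_i=*$. So $z^\xi-z^\beta W_k$ contains no exceptional monomial. Hence the $N$ polynomials $z^\alpha$ and $W_k$ have the second property.

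To arrange the first property, consider the map $(b_\alpha)\mapsto\sum_\alpha(z^\alpha+b_\alpha)^2$ from $\V_L^{2^n}$ to $\V_{2L}$. It sends $0$ to $\prod_i(1+z_i^{2L})$. It is a submersion at $0$, because $\sum_\alpha z^\alpha\V_L=\V_{2L}$. So for small $t>0$ there are $b_\alpha\in\V_L$, tending to $0$ with $t$, such that
\[
 \sum_\alpha(z^\alpha+b_\alpha)^2+\sum_k(tW_k)^2=\prod_i(1+z_i^{2L}).
\]
The second property is the surjectivity of a linear map. It survives small perturbations of the generators within $\V_L$, and it is unaffected by rescaling a generator. So for small $t$ we may take the $U_j$ to be the polynomials $z^\alpha+b_\alpha$ and $tW_k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exact}]
Use Lemma~\ref{lem:gen} to write each monomial of $\V_{2L-2}$ as $z^\xi=2\sum_jU_jA_{\xi,j}$, with $A_{\xi,j}\in\V_{L-2}$. These data depend only on $n$. Now substitute $z_i=T_m(x_i)$. With the maps of Lemma~\ref{lem:lift}, put $\Lambda_jh=\sum_\xi A_{\xi,j}(z)h_\xi$. This defines linear maps $\Lambda_j\colon\V_{2Lm}\to\V_{Lm}$ with
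\[
 h=2\sum_jU_j(z)\,\Lambda_jh,\qquad\|\Lambda_jh\|_\infty\le M\|h\|_\infty,
\]
where $M$ depends only on $n$.

Let $c_0=1/(4NM^2)$. The map $h\mapsto e-\sum_j(\Lambda_jh)^2$ sends the ball $\|h\|_\infty\le2c_0$ of $\V_{2Lm}$ into itself. By Brouwer's theorem it has a fixed point $h$, and then
\[
 \sigma_0:=\sum_{j=1}^N\big(U_j(z)+\Lambda_jh\big)^2=\prod_{i=1}^n(1+z_i^{2L})+e .
\]
By telescoping,
\[
 2^n-\prod_{i=1}^n(1+z_i^{2L})=\sum_{i=1}^n(1-x_i^2)\,\sigma_i,\qquad
 \sigma_i=2^{n-i}\,\frac{1-z_i^{2L}}{1-x_i^2}\prod_{l<i}(1+z_l^{2L}).
\]
Each factor of $\sigma_i$ is a univariate polynomial that is nonnegative on $\R$, and hence a sum of two squares. A product of sums of two squares is again a sum of two squares. All terms have degree at most $2nLm$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:main2}}
We may assume $d\ge1$. For an integer $m\ge d$, Proposition~\ref{prop:approx} applied to $f-\fmin$ gives
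\[
 f=\sum_{i=0}^ng_ip_i^2+2^{-n}\fmin\,(2^n+e),\qquad \|e\|_\infty\le\frac{C\,\|D^4F\|_\infty}{m^4\fmin},
\]
where $e$ and all $g_ip_i^2$ have degree at most $m$. We can achieve $\|e\|_\infty\le c_0$ with
\[
 m=O\big(d+(\|D^4F\|_\infty/\fmin)^{1/4}\big).
\]
Proposition~\ref{prop:exact} then gives a representation of $f$ of degree at most $2nLm$. It has $N+1=2^n+n+1$ squares in $\sigma_0$, and three squares in each other $\sigma_i$. This proves Theorem~\ref{thm:main2}. Theorem~\ref{thm:main} follows, since $\|D^4F\|_\infty\le d^4\fmax$ by \eqref{eq:bern}. \qed

\section{Proof of the lower bounds}\label{sec:lower}

The first two arguments use the approach of Stengle \cite{Ste} and of Baldi and Slot \cite{BS}: a derivative inequality turns a local obstruction into a degree bound. We apply the inequality to the square root $G$ in \eqref{eq:dict}.

\begin{proposition}\label{prop:two}
For $r\ge d\ge2$, we have $E_n(d,r)\ge c\,(d/r)^2$.
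\end{proposition}

\begin{proof}
Put $j=\lfloor d/2\rfloor$ and $\tau=j/r$. For $0<\epsilon\le1/48$, let
\[
 f=\sum_{i=1}^n\big(1-T_j(x_i)^2\big)+2\epsilon\tau^2 .
\]
Then $0\le f\le n+1$ on $\cube$. Suppose that $\|f-q\|_\infty\le\epsilon\tau^2$ for some $q\in\Q(\cube)_{r,n}$. It suffices to show that this forces $\epsilon\ge c$.

Take $G$ as in \eqref{eq:dict}, and define $H\colon\R^n\to\R^n$ by $H(u)=G(u/r)/\tau$. Then
\[
 \epsilon\le|H(u)|^2-\tau^{-2}\sum_i\sin^2(\tau u_i)\le3\epsilon .
\]
So $H$ has no zero, $|H(0)|\le\sqrt{3\epsilon}$, and $|H(u)|\ge|u|/2$ on $B(0,1)$. By Lemma~\ref{lem:bern}, $|D^2H|\le C$ on that ball.

Let $z$ minimize $|H|$ on $B(0,1)$. Then $|z|\le2\sqrt{3\epsilon}\le\frac12$, so $DH(z)^\top H(z)=0$. As $H(z)\ne0$, the square matrix $DH(z)$ is singular. Let $v$ be a unit vector in its kernel. For $0\le t\le\frac12$,
\[
 t/2-\sqrt{3\epsilon}\le|H(z+tv)|\le\sqrt{3\epsilon}+Ct^2 .
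\]
Taking $t$ to be a small constant gives $\epsilon\ge c$.
\end{proof}

\begin{proposition}\label{prop:four}
Let $n\ge2$, $j\ge1$, $r\ge4j$ and $f=(1-T_j(x_1)^2)(1-T_j(x_2)^2)$. Then $\|f-q\|_\infty\ge c\,(j/r)^4$ for every $q\in\Q(\cube)_r$.
\end{proposition}

\begin{proof}
Put $\tau=j/r$, and suppose that $\|f-q\|_\infty\le\epsilon\tau^4$ with $\epsilon\le1$. Take $G$ as in \eqref{eq:dict}, and put $H(u)=G(u/r)/\tau^2$. Then
\[
 \Big||H(u)|-\tau^{-2}|\sin(\tau u_1)\sin(\tau u_2)|\Big|\le\sqrt\epsilon .
\]
By Lemma~\ref{lem:bern}, $|D^3H|\le C$ on $B(0,1)$. Each component of $H$ is even in $u_1$ or in $u_2$, so $\partial_1\partial_2H(0)=0$. Set $u_3=\dots=u_n=0$. For $0\le t\le\frac12$ we obtain
\[
 t^2/4-4\sqrt\epsilon\le|H(t,t)-H(t,0)-H(0,t)+H(0,0)|\le Ct^3 .
\]
Taking $t$ to be a small constant gives $\epsilon\ge c$.
\end{proof}

Proposition~\ref{prop:two}, and Proposition~\ref{prop:four} with $j=\lfloor d/4\rfloor$, complete the proof of Theorem~\ref{thm:approx}.

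The last argument is algebraic. Quadratic forms of the kind it uses were studied by Auel and Suresh \cite{AS}, building on a specialization argument of Gabber.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
In (i) the polynomial has degree $4j$, so $r\ge4j$. Proposition~\ref{prop:four} then gives $\epsilon\ge c\,(j/r)^4$.

Let $f$ be the polynomial in (ii). It is negative far out on the positive $x_i$-axis, where $g_i$ is the only negative constraint. It is positive at $(1,\dots,1)$, where $g_1,\dots,g_n$ vanish. So every representation of $f$ uses each of $g_0,\dots,g_n$, and one of length at most $n+1$ uses each exactly once. Suppose there is such a representation, and set $x_3=\dots=x_n=1$. We find that
\begin{equation}\label{eq:iso}
 p_0^2+(1-x_1^2)p_1^2+(1-x_2^2)p_2^2-(a-x_1)(a-x_2)p_3^2=0
\end{equation}
has a solution with $a=\pi$, $p_3=1$, and all $p_i$ of degree at most some $D$.

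Consider the set of $a\in\mathbb C$ for which \eqref{eq:iso} has a nonzero solution in complex polynomials of degree at most $D$. The equations on the coefficients of the $p_i$ are homogeneous. By projective elimination, this set is Zariski closed and defined over $\mathbb Q$. It contains the transcendental number $\pi$, so it is all of $\mathbb C$.

Take $a=1$ and substitute $s=1-x_1$, $t=1-x_2$. We obtain a nonzero solution of
\[
 p_0^2+s(2-s)p_1^2+t(2-t)p_2^2-st\,p_3^2=0 .
\]
The lexicographically smallest monomials of the nonzero terms have exponents in different classes of $\Z^2/2\Z^2$. The smallest of these monomials cannot cancel, which is a contradiction.
\end{proof}

\section{Discussion}\label{sec:disc}

For fixed $n\ge2$, the optimal degree in Putinar's Positivstellensatz on the hypercube can be reached with a bounded number of squares. For approximate representations, the order of the error is now known for every length. We end with the limits of these results.

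\medskip\noindent\textbf{The exact length.}
Let $k(n)$ be the least number such that every polynomial positive on $\cube$ has a representation of length at most $k(n)$. Then $k(1)=2$, and for $n\ge2$ we have shown that
\[
 n+2\le k(n)\le2^n+4n+1 .
\]
We do not know the true growth. The substitution $x_i=(1-t_i^2)/(1+t_i^2)$ turns each $1-x_i^2$ into a square. So a bound $k(n)<2^n$ would improve Pfister's bound for all the rational functions that arise in this way. Our method cannot achieve that. It covers an open subset of $\V_{2Lm}$ by sums of squares from $\V_{Lm}$, and for large $m$ this needs $2^n$ squares by a dimension count.

\medskip\noindent\textbf{Dependence on the dimension.}
We have not tracked the constant $C_n$, whereas the constants in \cite{BS} are explicit. Our proof makes $C_n$ at least exponential, through the choice $L=n3^n$. It would be interesting to know whether length $2^n+O(n)$ is compatible with a constant that is polynomial in $n$.

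\medskip\noindent\textbf{Other feasible sets.}
Corollary~\ref{cor:arch} bounds the length for every Archimedean description, but gives no degree bound. When the gradients of the active constraints are linearly independent, the exponent $1/4$ for the degree is announced in \cite{Ann}. We leave open whether it can be attained there with bounded length.

\end{document}
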